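\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Int}{int}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{rem}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}
\newcommand{\sect}[2]{\par\bigskip\centerline{#1. \textit{#2}}\nopagebreak\medskip}
\newcommand{\step}[1]{\par\smallskip\textit{#1.}\ }

\begin{document}

\title[Closed manifolds in products of curves]
{Stable and virtual embeddings of closed manifolds in products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed $n$-manifold is called ordinary if it embeds in a product of $n$ curves. The ordinary surfaces were determined by Kuperberg and Cauty, while the general results in higher dimensions have been obstructions. We prove that every closed triangulable $n$-manifold becomes ordinary after taking the connected sum with sufficiently many $n$-tori. For $n\ne4$ triangulability is also necessary. Up to finite covers one torus is enough: if $M$ is a closed PL $n$-manifold, $n\ge3$, then $M\cs\T^n$ has an ordinary finite cover if and only if $M$ is a sphere or has a non-trivial finite cover. This includes all closed $3$-manifolds. The proof rests on a characterization of the closed PL $n$-manifolds with a finite cover in the product of a curve and an $(n-1)$-dimensional compactum. Apart from those covered by a product with a circle, they are exactly the manifolds with large fundamental group. Finally, ordinary manifolds can be recognized algorithmically among closed orientable $3$-manifolds, but not in any dimension $n\ge4$.
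\end{abstract}

\maketitle

\centerline{\textbf{CONTENTS}}
\medskip
\centerline{\textbf{1. Introduction}}
\smallskip
\centerline{\textbf{2. Embedding closed manifolds}}
\smallskip
\noindent 2A. \textit{Connected sums with tori}\\
2B. \textit{Manifolds in the product of a curve and a compactum}\\
2C. \textit{From one curve to $n$ curves. Virtually ordinary manifolds}\\
2D. \textit{On recognizing ordinary manifolds}
\par\smallskip
\centerline{\textbf{3. Problems}}

\section{Introduction}

We begin by fixing terminology. Spaces are metrizable and mappings are continuous. A \emph{curve} is a $1$-dimensional continuum. \emph{Polyhedra} are compact, and a \emph{graph} is a polyhedron of dimension $1$. We write $X\approx Y$ for homeomorphic spaces, $I$ for $[0,1]$, $\Sb^n$ for the $n$-sphere and $\T^n$ for the $n$-torus. Cohomology is \v Cech cohomology, with integer coefficients if no others are shown.

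\emph{Manifolds} are compact and connected unless we say otherwise, and $\Int M$ is the interior of $M$ as a manifold. A manifold is \emph{triangulable} if it is homeomorphic to a polyhedron. For PL topology we refer to \cite{R-S}. The connected sum of $M$ with $k$ copies of $Y$ is denoted by $M\cs kY$. A connected sum may depend on a choice of orientations; our statements hold for every choice. A \emph{cover} of a manifold is a connected covering space of finite degree. A group is \emph{large} if some subgroup of finite index maps onto the free group $F_2$.

Following \cite{K-K-S}, we call an $n$-dimensional compactum, $n\ge2$, \emph{ordinary} if it embeds in a product of $n$ curves. A manifold with an ordinary cover is \emph{virtually ordinary}.

Nagata \cite{N} showed that $n+1$ one-dimensional factors suffice for every $n$-dimensional space, and asked whether $n$ factors do. Borsuk \cite{Bo} proved that they do not suffice for $\Sb^n$. This raised the question of which closed manifolds are ordinary. For surfaces it was settled in \cite{Ku} and \cite{C}.

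\begin{stm}{Theorem 1.1 (Kuperberg, Cauty)}
The ordinary closed surfaces are the orientable ones of genus at least $1$ and the non-orientable ones of genus at least $6$.
\end{stm}

PL manifolds with non-empty boundary are always ordinary \cite{G-M-R}, \cite{M-Z}. In dimensions $n\ge3$ closed examples arise as products, and others can be extracted from reflection groups (cf.\ \cite{D-J}). However, the general theorems on closed manifolds that we know of are all obstructions. Kuperberg \cite{Ku} proved that a closed $n$-manifold with finite fundamental group does not even embed in the product of a curve and an $(n-1)$-dimensional compactum. Cohomological obstructions were found in \cite{D-K} and \cite{K-K-S 1}. We shall use the following results \cite[Theorems 2A.10, 2B.1, 2D.6]{K-K-S}.

\begin{stm}{Theorem 1.2 (Koyama, Krasinkiewicz, Spie\.z)}
Let $X$ be a closed $n$-manifold, $n\ge2$.
\begin{enumerate}
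\item If $X$ lies in a finite regular $CW$ complex of dimension $n$, then $X$ is a subcomplex.
\item If $X$ is ordinary, then it embeds in a product of $n$ connected graphs $P_i$ without endpoints such that $\rank H^1(P_i)\le\rank H^1(X)$.
\item If $X$ is ordinary, then $\rank H^1(X)\ge n$, with equality only for $X\approx\T^n$.
\end{enumerate}
\end{stm}

The same authors asked for a characterization of ordinary closed $3$-manifolds, and whether all of them are products \cite[Problem 2D.3]{K-K-S}. Their Problem 2D.1 contains the characterization problem in all dimensions.

We now summarize our results. The first one solves this problem stably, and extends the pattern of Theorem 1.1 to every dimension.

\begin{stm}{Theorem 1.3 {\normalfont(cf.\ Theorem 2A.4 and Corollary 2A.5)}}
If $M$ is a closed triangulable $n$-manifold, $n\ge2$, then $M\cs k\T^n$ is ordinary for all sufficiently large $k$. Conversely, if $n\ne4$ and $M\cs k\T^n$ is ordinary for some $k$, then $M$ is triangulable.
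\end{stm}

Thus ordinary manifolds are very far from being products. Every closed $3$-manifold is a connected summand of an ordinary one, and every smooth cobordism class of dimension at least $2$ contains an ordinary manifold.

The number of tori needed is unbounded. If covers are allowed, a single torus does everything that Theorem 1.2(3) permits.

\begin{stm}{Theorem 1.4 {\normalfont(see Corollary 2C.4)}}
Let $M$ be a closed PL $n$-manifold, $n\ge3$. Then $M\cs\T^n$ is virtually ordinary if and only if $M\approx\Sb^n$ or $M$ has a cover of degree greater than $1$. In particular, $M\cs\T^3$ is virtually ordinary for every closed $3$-manifold $M$.
\end{stm}

The main step is the next theorem. Up to covers, it turns Kuperberg's obstruction into a characterization.

\begin{stm}{Theorem 1.5 {\normalfont(cf.\ Theorem 2B.6)}}
A closed PL $n$-manifold $M$, $n\ge3$, has a cover embeddable in the product of a curve and an $(n-1)$-dimensional compactum if and only if $\pi_1(M)$ is large or some cover of $M$ is the product of a circle and a compactum.
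\end{stm}

In dimension $3$ only the spherical, Nil and Sol manifolds fail this condition (Corollary 2B.7). For instance, every closed hyperbolic $3$-manifold has a cover in the product of a graph and a $2$-dimensional polyhedron. We have not been able to decide whether every such manifold is itself virtually ordinary. We do show that a fixed number of tori suffices for covers of arbitrarily high degree.

\begin{stm}{Theorem 1.6 {\normalfont(cf.\ Theorem 2C.2)}}
Let $M$ be a closed PL $n$-manifold, $n\ge3$, with large fundamental group. Then there is a number $k$ such that $M'\cs k\T^n$ is ordinary for covers $M'$ of $M$ of arbitrarily high degree.
\end{stm}

Our last theorem shows that in dimensions above $3$ the unstable problem has no effective solution.

\begin{stm}{Theorem 1.7 {\normalfont(see Theorem 2D.2)}}
There is an algorithm deciding whether a closed orientable $3$-manifold is ordinary. For no $n\ge4$ is there such an algorithm for closed PL $n$-manifolds.
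\end{stm}

\section{Embedding closed manifolds}

This chapter has four sections. In section 2A we embed the codimension one skeleton of a triangulation in such a way that tori can be attached in place of the top simplices. In section 2B we decompose a manifold into pieces called lenses and fuse them until there are so few that the fundamental group supplies a loop for each. This splits off one curve. In section 2C the two constructions are combined. Section 2D deals with algorithms.

\sect{2A}{Connected sums with tori}

A \emph{box} in a product of graphs $A_1\times\dots\times A_n$ is a product $Q=I_1\times\dots\times I_n$ of arcs $I_i\subset A_i$. It is an $n$-disc, and $\partial Q$ denotes its boundary sphere. In the next lemma the interiors of the boxes may meet each other, and also $h(X_0)$.

\begin{stm}{Lemma 2A.1}
Let $B_1,\dots,B_k$ be $n$-discs with disjoint interiors in a closed $n$-manifold $X$, $n\ge2$, and put $X_0=X\setminus\bigcup_j\Int B_j$. Suppose that an embedding $h$ of $X_0$ in a product of $n$ graphs maps each $\partial B_j$ onto the boundary of a box. Then $X\cs Y_1\cs\cdots\cs Y_k$ is ordinary for any ordinary closed $n$-manifolds $Y_1,\dots,Y_k$.
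\end{stm}

\begin{proof}
Let $A=A_1\times\dots\times A_n$ be the product, and let $h(\partial B_j)=\partial Q_j$, where $Q_j=I^j_1\times\dots\times I^j_n$. By Theorem 1.2 we may regard $Y_j$ as a subcomplex of a product of graphs $P^j_1\times\dots\times P^j_n$. Choose a box $E_j=e^j_1\times\dots\times e^j_n$ in the interior of an $n$-cell of $Y_j$, and put $W_j=Y_j\setminus\Int E_j$.

Form a graph $G_i$ from the disjoint union of $A_i,P^1_i,\dots,P^k_i$ by identifying each arc $e^j_i$ homeomorphically with $I^j_i$. All these graphs embed in $G_i$, and
\[
P^j_i\cap A_i=I^j_i,\qquad P^j_i\cap P^l_i\subset A_i\quad(j\ne l).
\]
Hence in $G_1\times\dots\times G_n$ we have $W_j\cap A=\partial Q_j$ and $W_j\cap W_l\subset A$. So $h(X_0)\cup W_1\cup\dots\cup W_k$ is homeomorphic to $X_0$ with the manifolds $W_j$ attached along the spheres $\partial B_j$. Since $\partial W_j$ has a collar in $W_j$, this space is a connected sum $X\cs Y_1\cs\cdots\cs Y_k$. Reversing the identification of $e^j_1$ with $I^j_1$ changes the sign of the degree of the $j$th attaching map. Thus every choice of orientations occurs.
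\end{proof}

Taking for $B_1$ a cell of an ordinary manifold, we get

\begin{stm}{Corollary 2A.2}
A connected sum of ordinary closed $n$-manifolds is ordinary.\qed
\end{stm}

The following lemma combines two known ideas. One is that a product of cones is the cone over the join, see \cite[Lemma 2E.6]{K-K-S}. The other is the diamond operation of Izmestiev, Klee and Novik \cite[Section 3.3]{I-K-N}, which subdivides the boundary of a simplex into the boundary of a cross-polytope. We give a direct proof in coordinates.

\begin{stm}{Lemma 2A.3}
Let $K$ be the barycentric subdivision of a finite $n$-dimensional simplicial complex, $n\ge1$. There are cones $A_1,\dots,A_n$ over finite sets $V_1,\dots,V_n$ and an embedding
\[
h:|K^{(n-1)}|\to A^\partial=\{a\in A_1\times\dots\times A_n: a_i\in V_i\text{ for some }i\}
\]
such that for each $n$-simplex $\sigma\in K$ there is a box $Q_\sigma$ with
$h(\partial\sigma)=\partial Q_\sigma=Q_\sigma\cap A^\partial$.
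\end{stm}

\begin{proof}
For $t=(t_0,\dots,t_n)\in\R^{n+1}$ put
\[
m_i=\min(t_i,\dots,t_n)\quad(0\le i\le n),\qquad u_i=t_{i-1}-m_i\quad(1\le i\le n).
\]
The map $t\mapsto(u,t_n)$ is a homeomorphism of $\R^{n+1}$, since one can solve successively for $t_{n-1},\dots,t_0$. Adding the same constant to all $t_i$ does not change $u$. Therefore $u$ is a positively homogeneous homeomorphism of $\{m_0=0\}$ onto $\R^n$. Consequently $w=u/\max_i|u_i|$ maps the boundary of the standard $n$-simplex homeomorphically onto $\partial[-1,1]^n$.

Give the barycenter of each $i$-simplex the color $i$. The vertices of any simplex of $K$ then have distinct colors. For $x\in|K^{(n-1)}|$ let $t_i(x)$ be the barycentric coordinate of $x$ at the vertex of color $i$ of its carrier, or $0$ if there is no such vertex. Then $m_0(x)=0$.

Let $V_i$ consist of the vertices of color $i-1$ and the simplices whose set of colors is $\{i,\dots,n\}$. When $w_i(x)\ne0$ we define a label $\lambda_i(x)\in V_i$ as follows. If $w_i(x)>0$, then $t_{i-1}(x)>0$, and $\lambda_i(x)$ is the vertex of color $i-1$ of the carrier. If $w_i(x)<0$, then $m_i(x)>0$, and $\lambda_i(x)$ is the face of the carrier with colors $i,\dots,n$. Let the edges of $A_i$ have length $1$. Define $h_i(x)$ to be the point at distance $|w_i(x)|$ from the apex on the edge leading to $\lambda_i(x)$, and to be the apex if $w_i(x)=0$.

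The map $h=(h_1,\dots,h_n)$ is continuous on each simplex and takes values in $A^\partial$. An $n$-simplex $\sigma$ has exactly two faces belonging to $V_i$. Let $Q_\sigma$ be the product of the arcs joining these pairs. Then $Q_\sigma\cap A^\partial=\partial Q_\sigma$. Under the evident identification $Q_\sigma=[-1,1]^n$ we have $h|\partial\sigma=w$, so $h(\partial\sigma)=\partial Q_\sigma$.

It remains to prove injectivity. The point $h(x)$ determines the labels and $w(x)$, hence also $t(x)$. So it suffices to recover the vertex of color $j$ of the carrier whenever $t_j>0$. If $j<n$ and $u_{j+1}>0$, this vertex is $\lambda_{j+1}$. Otherwise $m_j=t_j>0$. Let $i\le j$ be the least index with $m_i>0$. Then $i\ge1$ and $t_{i-1}=0$. So $u_i<0$, and the vertex in question is the vertex of color $j$ of $\lambda_i$.
\end{proof}

\begin{stm}{Theorem 2A.4}
Let $M$ be a closed $n$-manifold, $n\ge2$, which has a triangulation with $s$ simplices of dimension $n$. If $k\ge(n+1)!\,s$, then $M\cs Y_1\cs\cdots\cs Y_k$ is ordinary for any ordinary closed $n$-manifolds $Y_1,\dots,Y_k$.
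\end{stm}

\begin{proof}
For $k=(n+1)!\,s$, apply Lemma 2A.1 to the $n$-simplices of the barycentric subdivision and the embedding from Lemma 2A.3. For larger $k$ use Corollary 2A.2.
\end{proof}

\begin{stm}{Corollary 2A.5}
For a closed topological $n$-manifold $M$, where $n\ge2$ and $n\ne4$, the following are equivalent:
\begin{enumerate}
\item $M$ is triangulable;
\item $M\cs k\T^n$ is ordinary for all large $k$;
\item $M\cs k\T^n$ is ordinary for some $k$.
\end{enumerate}
\end{stm}

\begin{proof}
Manifolds of dimension at most $3$ are triangulable, so only (3)$\Rightarrow$(1) for $n\ge5$ needs proof. By Galewski--Stern \cite{G-S} and Matumoto \cite{Mat}, a closed manifold $X$ of dimension at least $5$ is triangulable if and only if $\delta\Delta(X)=0$ in $H^5(X;J)$. Here $\Delta(X)\in H^4(X;\Z_2)$ is the Kirby--Siebenmann class, $J$ is the kernel of the Rokhlin homomorphism, and $\delta$ is the associated Bockstein homomorphism.

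Let $X=M\cs k\T^n$ be ordinary. By Theorem 1.2 it is triangulable. Write $X=M_0\cup T_0$, where $M_0$ and $T_0$ are punctured copies of $M$ and $k\T^n$, and let $c:X\to M$ collapse $T_0$. The classes $\Delta(X)$ and $c^*\Delta(M)$ agree on $M_0$ and vanish on $T_0$. As $H^3(\Sb^{n-1};\Z_2)=0$, they are equal. Hence $c^*\delta\Delta(M)=0$.

Since $k\T^n$ is orientable, $H^4(k\T^n;J)\to H^4(T_0;J)$ is onto. This map factors through $H^4(X;J)$. By the exact sequence of $(X,T_0)$, the map $c^*$ is therefore injective on $H^5(M;J)$. So $\delta\Delta(M)=0$.
\end{proof}

\begin{rem}{Note}
Non-triangulable closed manifolds exist in every dimension $n\ge5$ \cite{Man}, so condition (1) is a real restriction. On the other hand, tori bound, so Theorem 2A.4 shows that no characteristic number of smooth manifolds obstructs being ordinary. It also shows that every finitely presented group is a free factor of the fundamental group of an ordinary closed $4$-manifold.
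\end{rem}

\sect{2B}{Manifolds in the product of a curve and a compactum}

In this section $n\ge3$. The main result, Theorem 2B.6, comes after several auxiliary statements.

A \emph{plate} is a PL $(n-1)$-manifold $\Sigma$ whose boundary is a PL $(n-2)$-sphere. Let $\widehat\Sigma=\Sigma\cup D$, where $D$ is the cone over $\partial\Sigma$. With a plate we associate two $n$-manifolds.
\begin{itemize}
\item The \emph{lens} $L(\Sigma)$ is obtained from $\Sigma\times I$ by collapsing each segment $\{s\}\times I$, $s\in\partial\Sigma$, to a point. The image of $\{s\}\times I$ is the \emph{fiber} over $s\in\Sigma$.
\item The \emph{ring} $R(\Sigma)$ is obtained from $\widehat\Sigma\times I$ by identifying $(s,0)$ with $(s,1)$ for $s\in D$. Equivalently, it is $\widehat\Sigma\times\Sb^1$ cut open along a copy of $\Sigma$.
\end{itemize}
The lens and the ring have the same boundary, the double of $\Sigma$. It consists of the \emph{faces} $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$, which meet in the \emph{rim} $\partial\Sigma$.

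A \emph{lens decomposition} of a closed $n$-manifold $N$ consists of an $(n-1)$-dimensional polyhedron $Z\subset N$ and finitely many maps $\chi_j:L(\Sigma_j)\to N$ such that
\begin{itemize}
\item[(L1)] the $\chi_j$ map the disjoint union of the interiors of the lenses homeomorphically onto $N\setminus Z$;
\item[(L2)] the restrictions $\varphi_j^0,\varphi_j^1:\Sigma_j\to Z$ of $\chi_j$ to the two faces are PL embeddings;
\item[(L3)] there is a finite-to-one PL map $q:Z\to\R^{n-1}$ with $q\varphi^0_j=q\varphi^1_j$ for all $j$.
\end{itemize}
Thus $N$ is obtained by attaching the lenses to $Z$. We denote by $N^*$ the space obtained by attaching the rings $R(\Sigma_j)$ instead, by the same boundary maps.

The first lemma explains the use of these notions. The device of completing partial bijections to permutations comes from Stallings' proof of Marshall Hall's theorem \cite{St}.

\begin{stm}{Lemma 2B.1}
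For every lens decomposition, some finite covering space of $N^*$ embeds in the product of a graph and an $(n-1)$-dimensional polyhedron.
\end{stm}

\begin{proof}
Attach the cones $D_j$ to $Z$ along the rims, and call the resulting polyhedron $Z^+$. Extending $\varphi^0_j$ and $\varphi^1_j$ by the identity of $D_j$, we get PL embeddings $\widehat\Sigma_j\to Z^+$. Then $N^*$ is $Z^+$ with the cylinders $\widehat\Sigma_j\times I$ attached along these embeddings. Extend $q$ conically over each $D_j$, sending the apex to a generic point, so that $q$ remains finite-to-one.

Triangulate $Z^+$ and $q(Z^+)$ so that $q$ is simplicial and all sets $\varphi^\varepsilon_j(\widehat\Sigma_j)$ are subcomplexes. Then $q$ is injective on each simplex. The homeomorphism
\[
\psi_j=\varphi^1_j(\varphi^0_j)^{-1}:\varphi^0_j(\widehat\Sigma_j)\to\varphi^1_j(\widehat\Sigma_j)
\]
satisfies $q\psi_j=q$. The components of the preimage under $q$ of an open simplex are open simplices, so $\psi_j$ is simplicial. Hence it defines a partial bijection of the finite set of simplices of $Z^+$. Extend this bijection to a permutation $\pi_j$, and let $\Pi$ be the finite group generated by the $\pi_j$.

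Let $G$ be the graph with vertex set $\Pi$ and with an edge from $g$ to $\pi_jg$ for each pair $(j,g)$. Let $X$ be obtained from $Z^+\times\Pi$ and the cylinders $\widehat\Sigma_j\times I\times\Pi$ by the identifications
\[
(s,0,g)=(\varphi^0_j(s),g),\qquad(s,1,g)=(\varphi^1_j(s),\pi_jg).
\]
Then $X$ is a finite covering space of $N^*$, and there is a natural map $X\to G$. Let $B$ be the quotient of $Z^+\times\Pi$ by the equivalence relation generated by $(z,g)\sim(\psi_j(z),\pi_jg)$. The identifications are simplicial and $q$ descends to $B$, so each closed simplex embeds in $B$. Hence $B$ is a finite regular $CW$ complex of dimension $n-1$. Collapsing the segments $\{s\}\times I\times\{g\}$ gives a map $X\to B$.

We claim that $X\to G\times B$ is injective. Let $\sigma(z)$ be the carrier of $z$. Both $q(z)$ and the simplex $g^{-1}\sigma(z)$ are constant on equivalence classes. So $(z,g)\sim(z',g)$ implies $\sigma(z)=\sigma(z')$ and $q(z)=q(z')$, whence $z=z'$. This proves injectivity over the vertices of $G$. Injectivity over the open edges follows, because each $\varphi^0_j$ is injective.
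\end{proof}

Let $\Sigma'$ be obtained from a plate $\Sigma$ by removing an open PL collar of the boundary. A \emph{core} of $L(\Sigma)$ is a set
\[
\{(s,t):s\in\Sigma',\ |t-\tfrac12|\le r(s)\},
\]
where $r:\Sigma'\to[0,\frac12)$ is continuous and vanishes exactly on $\partial\Sigma'$. It is a copy of $L(\Sigma')$ in the interior of $L(\Sigma)$.

\begin{stm}{Lemma 2B.2}
If a core of $L(\Sigma)$ is replaced by $R(\Sigma')$, the resulting manifold is homeomorphic to $R(\Sigma)$ by a homeomorphism fixing the boundary.
\end{stm}

\begin{proof}
Shrinking a collar gives a homeomorphism $\Sigma\to\Sigma'$. It induces homeomorphisms $L(\Sigma)\to L(\Sigma')$ and $R(\Sigma)\to R(\Sigma')$ with the same restriction $\lambda$ to the boundary. The region between $\partial L(\Sigma)$ and the core is a product $\partial L(\Sigma)\times I$ whose segments join $x$ to $\lambda(x)$. Indeed, away from the collar we can take parts of the fibers as segments, and over the collar the region is the product of $\partial\Sigma$ with the planar region between two nested wedges. So the new manifold is $R(\Sigma')$ with a boundary collar attached, and the assertion follows.
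\end{proof}

Next we describe how to reduce the number of lenses. Consider some lenses of a decomposition, say $L(\Sigma_0),\dots,L(\Sigma_m)$, whose images in $N$ are mutually disjoint. A \emph{bridge} for them is a PL $(n-1)$-disc $P\subset Z$ with the following two properties.
\begin{itemize}
\item[(B1)] $P$ meets the image of $L(\Sigma_i)$ in a PL $(n-2)$-disc $\delta_i$, which lies both in $\partial P$ and in the rim.
\item[(B2)] There are PL $(n-1)$-discs $H_i\subset\Sigma_i$ with $H_i\cap\partial\Sigma_i=\delta_i$ such that the disc
\[
F=P\cup\bigcup_i\chi_i(H_i\times\{\tfrac12\})
\]
lies in a bicollared open $(n-1)$-disc in $N$.
\end{itemize}
Cut $N$ open along $F$, doubling the points of $\Int F$, and insert the lens $L(F)$. Denote the resulting space by $N'$, and let $c:N'\to N$ collapse the fibers of $L(F)$. Reparametrizing the lines of the bicollar, we get a homeomorphism $N'\to N$ which equals $c$ outside any prescribed neighborhood of $L(F)$.

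\begin{stm}{Lemma 2B.3}
The manifold $N'$ has a lens decomposition in which $L(\Sigma_0),\dots,L(\Sigma_m)$ are replaced by a single lens with plate
\[
\Sigma^+=P\cup\Sigma_0\cup\dots\cup\Sigma_m\qquad(\text{glued along the discs }\delta_i),
\]
and the other lenses are replaced by their lifts under $c$. Over $\Sigma_i\setminus H_i$ the new lens has the same fibers as $L(\Sigma_i)$.
\end{stm}

\begin{proof}
Put $Z'=c^{-1}(Z)\setminus\Int L(F)$. Triangulate $Z$ so that $P$ and the $\delta_i$ are subcomplexes. Then $Z'$ is obtained from $Z$ by doubling the open simplices which lie in $\Int F$. So $Z'$ is a polyhedron, and $c:Z'\to Z$ is PL and at most two-to-one. For (L3) we shall use the map $qc$.

Consider one of the other lenses, with map $\chi$. The image of its interior misses $F$. Each of its boundary points has arbitrarily small neighborhoods which meet the interior in connected sets, and near $\Int F$ such a set is mapped to one side of $F$. Hence $\chi$ lifts to a map of the whole lens into $N'$. The lifted faces are PL embeddings in $Z'$, and they have the same composition with $qc$.

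Choose a positive side of $F$. After reversing the parameter $t$ in some of the lenses $L(\Sigma_i)$, we may assume that their fibers all cross $F$ in the positive direction. To a point $s\in\Sigma^+$ we assign a fiber in $N'$ as follows:
\begin{itemize}
\item for $s\in\Sigma_i\setminus H_i$, the fiber of $L(\Sigma_i)$;
\item for $s\in H_i$, the fiber of $L(\Sigma_i)$ with the fiber of $L(F)$ inserted at its midpoint;
\item for $s\in P$, the fiber of $L(F)$.
\end{itemize}
The last two descriptions agree on $\delta_i$, where the old fibers are points. The new fiber is a point exactly when $s\in\partial\Sigma^+$, since $\Int\delta_i\subset\Int F$. Assign to the fibers of the $L(\Sigma_i)$ and of $L(F)$ lengths which vary continuously and vanish exactly on the rims. Parametrizing the new fibers proportionally to length, we get a map $L(\Sigma^+)\to N'$. Together with the lifted lenses it satisfies (L1).

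The composition of its $\varepsilon$th face with $c$ equals $\varphi^\varepsilon_i$ on $\Sigma_i$ and the inclusion on $P$. This composition is injective, by (B1) and the disjointness of the lenses. Its further composition with $q$ does not depend on $\varepsilon$. Hence (L2) and (L3) hold.
\end{proof}

\begin{stm}{Proposition 2B.4}
Let $M$ be a closed PL $n$-manifold with large fundamental group. Then some cover of $M$ is homeomorphic to $N^*$ for a lens decomposition of a closed manifold $N$.
\end{stm}

\begin{proof}
Passing to a cover, we may assume that $M$ is orientable and that $\pi_1(M)$ maps onto $F_2$. We shall find $d$ rings in a $d$-fold cover and replace them by lenses. Then we shall divide the rest of the manifold into small lenses, and fuse each small lens with one of these $d$.

\step{Step 1: the rings}
Realize the epimorphism by a simplicial map $M\to\Sb^1\vee\Sb^1$. The preimage of two generic points, one in each circle, is a finite disjoint union of closed bicollared PL hypersurfaces. Up to homotopy the map factors through the graph dual to this union, so the first Betti number of that graph is at least $2$. Two edges outside a spanning tree give disjoint connected hypersurfaces $S$ and $S'$ such that $M\setminus(S\cup S')$ is connected.

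Take a bicollar $S\times[-1,1]$ missing $S'$, and a PL $(n-1)$-disc $D\subset S$. Join $D\times\{1\}$ to $D\times\{-1\}$ by a $1$-handle $D\times I$ running outside the bicollar and missing $S'$. Since $M$ is orientable, both attaching maps may be taken to be the identity of $D$. Let $V$ be the union of the bicollar and the handle, and let $\Sigma=S\setminus\Int D$. Then
\[
V=(\Sigma\times[-1,1])\cup(D\times\Sb^1)
\]
is the exterior of a copy of $\Sigma$ in $S\times\Sb^1$. So we can identify $V$ with $R(\Sigma)$, piecewise linearly on the boundary.

Put $W=M\setminus\Int V$. As $n\ge3$, the set $W\setminus S'$ is connected. Triangulate $W$ so that the two faces of $\partial W$ carry the same triangulation of $\Sigma$. After a barycentric subdivision $\partial W$ is a \emph{full} subcomplex, that is, it contains every simplex whose vertices it contains.

Let $M_d$ be the $d$-fold cyclic cover of $M$ dual to $S'$; the number $d$ will be chosen in Step 3. The preimage $W_d$ of $W$ is connected and has $d$ boundary components $\partial_1,\dots,\partial_d$. It carries the lifted triangulation $K$. The manifold $M_d$ is $W_d$ with a copy of $R(\Sigma)$ attached to each $\partial_j$. Let $N$ be obtained by attaching copies $L_1,\dots,L_d$ of $L(\Sigma)$ instead. Fix a core $L(\Sigma')$ in each $L_j$. By Lemma 2B.2,
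\begin{equation}
\text{\textit{replacing these $d$ cores by rings turns $N$ into $M_d$.}}\tag{$*$}
\end{equation}

\step{Step 2: a lens decomposition of $N$}
Let $K^\star$ be obtained from $K$ by starring each $n$-simplex $\sigma$ at its barycenter $b_\sigma$. Let $Z$ be the $(n-1)$-skeleton of $K^\star$. An $n$-simplex of $K^\star$ is a cone $b_\sigma*\tau$, where $\tau$ is an $(n-1)$-face of $\sigma$. The segments parallel to $[b_\tau,b_\sigma]$ make it a lens with faces $\tau$ and $b_\sigma*\partial\tau$ and with rim $\partial\tau$. We call these lenses \emph{small}. Together with $L_1,\dots,L_d$ they satisfy (L1) and (L2).

Choose affinely independent points $v_0,\dots,v_{n-1}\in\R^{n-1}$. Define $q:W_d\to\R^{n-1}$ by sending the barycenter of each $i$-simplex of $K$ to $v_{\min(i,n-1)}$ and extending linearly over the barycentric subdivision. Since $q(b_\tau)=q(b_\sigma)$, the map $q$ is constant on the fibers of the small lenses. It is finite-to-one on $Z$, because $Z$ contains no edge $[b_\tau,b_\sigma]$. It agrees on the two faces of each $L_j$, because they are triangulated alike. So (L3) holds.

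\step{Step 3: colors}
Consider the family consisting of the small lenses and the components $\partial_j$. Call two of its members \emph{close} if they meet or are joined by an edge of $K^\star$. Since $K$ is lifted from $W$, the number of members close to a given small lens has a bound independent of $d$. Fix $d$ greater than this bound. Give $\partial_j$ and $L_j$ the color $j$. Then we can color the small lenses one at a time with the colors $1,\dots,d$ so that distinct close members get different colors.

Let $C_j$ be the union of the members of color $j$. They are disjoint full subcomplexes of $K^\star$, and no edge joins two of them. So $C_j$ is full. We claim that $W_d\setminus C_j$ is connected. A small lens meets $\partial W_d$ in a face of the simplex or not at all, so $H^{n-1}(C_j\cup\partial W_d,\partial W_d;\Z_2)=0$. Therefore the group
\[
H_0(\Int W_d\setminus C_j;\Z_2)\cong H^n(W_d,C_j\cup\partial W_d;\Z_2)
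\]
injects into $H^n(W_d,\partial W_d;\Z_2)=\Z_2$, which proves the claim. As $C_j$ is full, it follows that the vertices outside $C_j$ span a connected subcomplex.

\step{Step 4: bridges}
Let $\Gamma_j$ be the graph whose vertices are the $(n-1)$-simplices of $K^\star$ not contained in $C_j$. Two of them are adjacent if they share an $(n-2)$-simplex not contained in $C_j$. This graph is connected. Indeed, by fullness each of these $(n-1)$-simplices has a vertex $v\notin C_j$. The link of $v$ is a PL sphere or disc of dimension $n-1\ge2$, so any two $(n-1)$-simplices containing $v$ are joined by a chain in which neighbors share an $(n-2)$-simplex containing $v$. Finally, two adjacent vertices lie in a common $(n-1)$-simplex, and we can apply the end of Step 3.

Draw a spanning tree of $\Gamma_j$ in $Z$. Place each vertex inside its $(n-1)$-simplex, and let each edge cross the relevant $(n-2)$-simplex at one interior point. This tree misses $C_j$.

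For each lens of color $j$, including $L_j$, choose an $(n-2)$-simplex $\rho$ of its rim. Some $(n-1)$-simplex of $K^\star$ containing $\rho$ does not lie in this lens. To see this, take an $n$-simplex $\sigma\supset\rho$ of $K$. It contains three such simplices. At most two of them lie in a given small lens, and $b_\sigma*\rho$ does not lie in $\partial W_d$. The simplex so found is not contained in $C_j$, since the members of color $j$ are disjoint. Inside it, add to the tree an edge ending at an interior point of $\rho$.

Put the trees of different colors in general position. Thicken the $j$th tree, within the simplices through which it runs, to a thin PL $(n-1)$-disc $P_j\subset Z$ missing the $(n-3)$-skeleton. Then $P_j$ satisfies (B1) for the lenses of color $j$. Choose the discs $H_i$ so small that the resulting disc $F_j$ misses the cores. Near an interior point of an $(n-2)$-simplex, $N$ is the product of $\R^{n-2}$ with a plane in which $Z$ and the middle levels of the lenses appear as rays from the origin. There $F_j$ follows two of these rays. Hence a slightly larger disc constructed in the same way is locally flat, and its interior is bicollared. So (B2) holds.

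If $n\ge4$, the discs $F_1,\dots,F_d$ are mutually disjoint. If $n=3$, they meet only in finitely many disjoint squares. Each square lies inside a triangle of $Z$, and in it a band of some $P_i$ crosses a band of some $P_j$.

\step{Step 5: fusion}
Apply Lemma 2B.3 to the colors $j=1,\dots,d$ in turn. We must check that after the $j$th application there is still a bridge for each color $i>j$. The lifted lenses of color $i$ are disjoint, since their images under $c$ are. Outside the crossing squares $F_i$ lifts uniquely. Over a square shared with $F_j$ we let it run along the upper face of the inserted lens $L(F_j)$. That face and the rest of the triangle form a locally flat surface. So the lifted disc again satisfies (B1) and (B2).

We end with a manifold homeomorphic to $N$ by a homeomorphism which is the identity on the $d$ cores. It has a lens decomposition with exactly $d$ lenses. The $j$th plate is $\Sigma$ with a PL disc attached along a disc in the boundary. Hence it is $\Sigma'$ with a boundary collar attached. The fibers over $\Sigma'$ have not changed, so the core of $L_j$ is a core of the $j$th new lens. By Lemma 2B.2 and $(*)$, for this decomposition $N^*\approx M_d$.
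\end{proof}

The converse is proved by adapting the argument of \cite[Theorem 2B.1]{K-K-S}.

\begin{stm}{Lemma 2B.5}
Let $M$ be a closed $n$-manifold in the product of a curve $Y$ and an $(n-1)$-dimensional compactum $B$. Then either $\pi_1(M)$ maps onto $F_2$, or $M\approx\Sb^1\times B_0$ for a closed set $B_0\subset B$.
\end{stm}

\begin{proof}
Let $M\to P\to Y$ be the monotone-light factorization of the projection. Then $M$ embeds in $P\times B$. As in the proof of \cite[Theorem 2B.1]{K-K-S}, the space $P$ is a local dendrite, and it is a graph provided that it has no endpoint. We shall use the following observation.

\smallskip
$(**)$ \textit{Let $E$ be a dendrite, let $e\in E$, and let $O$ be open in $B$. Then no closed subset of $(E\setminus\{e\})\times O$ is homeomorphic to a non-void open subset of $M$.}
\smallskip

Indeed, the compactly supported cohomology $H^*_c(\,\cdot\,;\Z_2)$ of this product vanishes, because that of $E\setminus\{e\}$ does. The product has dimension at most $n$, so restriction to a closed subset is onto in degree $n$. But $H^n_c(U;\Z_2)\ne0$ for every non-void open $U\subset M$.

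An endpoint of $P$ would have an open neighborhood of the form $E\setminus\{e\}$, contrary to $(**)$ with $O=B$. So $P$ is a graph without endpoints. The map $M\to P$ is a monotone surjection. Hence it pulls the universal covering of $P$ back to a connected space, and so it is onto on fundamental groups. If $P$ is not a circle, the first alternative follows.

Let $P=\Sb^1$. Suppose that $(t,b)\in M$ and $(t',b)\notin M$. Choose an open arc $U\ni t'$ and an open set $O\ni b$ such that $U\times O$ misses $M$. Prolong the arc $\Sb^1\setminus U$ slightly at one end to an arc $E$ with new endpoint $e$. Then $M\cap(\Sb^1\times O)$ is non-void, open in $M$, and closed in $(E\setminus\{e\})\times O$. This contradicts $(**)$. Hence $M=\Sb^1\times B_0$.
\end{proof}

\begin{stm}{Theorem 2B.6}
For a closed PL $n$-manifold $M$, $n\ge3$, the following are equivalent:
\begin{enumerate}
\item some cover of $M$ embeds in the product of a curve and an $(n-1)$-dimensional compactum;
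\item $\pi_1(M)$ is large, or some cover of $M$ is the product of a circle and a compactum.
\end{enumerate}
If $\pi_1(M)$ is large, the factors in {\rm(1)} can be taken to be a graph and a polyhedron.
\end{stm}

\begin{proof}
Lemma 2B.5 gives (1)$\Rightarrow$(2). If $\pi_1(M)$ is large, apply Proposition 2B.4 and Lemma 2B.1, and take a component of the covering space. If a cover of $M$ is $\Sb^1\times B_0$, then $\dim B_0=n-1$ and there is nothing to prove.
\end{proof}

\begin{stm}{Corollary 2B.7}
A closed $3$-manifold has a cover embeddable in the product of a graph and a $2$-dimensional polyhedron if and only if it is not a spherical, Nil or Sol manifold.
\end{stm}

\begin{proof}
By geometrization and the work of Agol and Wise, the fundamental group of a closed $3$-manifold is large unless the manifold is modeled on $\Sb^3$, $\Sb^2\times\R$, $\R^3$, Nil or Sol; see \cite{A}, \cite{A-F-W}. In the second and third cases it is covered by $\Sb^1\times\Sb^2$ or $\T^3$. In the other three cases the group is virtually solvable, so it is not large. Moreover, for every cover the central elements of the fundamental group have finite order in $H_1$. So no cover has a circle factor.
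\end{proof}

\sect{2C}{From one curve to $n$ curves. Virtually ordinary manifolds}

In Theorem 2A.4 we spent one torus on each simplex. If a manifold lies in the product of a graph and a polyhedron, one torus serves a whole tube, however long it is.

\begin{stm}{Lemma 2C.1}
Let $X$ be a closed $n$-manifold, $n\ge2$, in the product of a connected graph $G$ and an $(n-1)$-dimensional polyhedron $B$. There is a number $k$ with the following property. For each sufficiently large prime $p$ there is a cover $X_p$ of $X$ of degree $p$ such that $X_p\cs Y_1\cs\cdots\cs Y_l$ is ordinary whenever $l\ge k$ and the $Y_i$ are ordinary closed $n$-manifolds.
\end{stm}

\begin{proof}
Let $K$ be the barycentric subdivision of a triangulation of $B$. By Theorem 1.2(1), $X$ is a subcomplex of $G\times B$. So for each $(n-1)$-simplex $\beta\in K$ we have
\[
X\cap(G\times\Int\beta)=G_\beta\times\Int\beta,
\]
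where $G_\beta$ is a subcomplex of $G$. This set is open in the manifold $X$, so $G_\beta$ is a disjoint union of circles. Call a pair $\theta=(C,\beta)$, where $C$ is a component of $G_\beta$, a \emph{tube}. Let $k\ge1$ be the number of tubes.

First we show that $X\cs Y_1\cs\cdots\cs Y_k$ is ordinary. For each tube choose a short closed arc $e_\theta\subset C$, so that these arcs are mutually disjoint in $G$. Let $I_\theta=C\setminus\Int e_\theta$. The $n$-discs $I_\theta\times\beta\subset X$ have disjoint interiors. The complement of these interiors is
\[
X_0=\bigl(X\cap(G\times|K^{(n-2)}|)\bigr)\cup\bigcup_\theta(e_\theta\times\Int\beta).
\]
Apply Lemma 2A.3 to $K$, with $n-1$ in place of $n$. Extend the resulting embedding $h$ over $B$ by mapping each $\beta$ homeomorphically onto $Q_\beta$. The map $\mathrm{id}\times h$ embeds the first part of $X_0$ in $G\times A^\partial$. It maps each $e_\theta\times\Int\beta$ injectively onto $e_\theta\times\Int Q_\beta$. The latter sets miss $G\times A^\partial$, and they miss each other because the arcs $e_\theta$ do. So $\mathrm{id}\times h$ embeds $X_0$ in a product of $n$ graphs. It maps $\partial(I_\theta\times\beta)$ onto the boundary of the box $I_\theta\times Q_\beta$. Hence Lemma 2A.1 applies.

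The circles of the tubes represent finitely many non-zero elements of the free Abelian group $H_1(G)$. Choose $\xi\in H^1(G)$ which vanishes on none of them, and let $p$ be a prime dividing none of the numbers $\xi(C)$. Let $G_p\to G$ be the $p$-fold cyclic covering defined by $\xi$, and let $X_p\subset G_p\times B$ be the preimage of $X$. The preimage of each circle $C$ is a single circle. Therefore $X_p$ is connected and again has exactly $k$ tubes. It remains to apply the preceding paragraph to $X_p$, and then Corollary 2A.2.
\end{proof}

Combining this lemma with Theorem 2B.6, we obtain

\begin{stm}{Theorem 2C.2}
Let $M$ be a closed PL $n$-manifold, $n\ge3$, with large fundamental group. Then there are a number $k$ and covers $M'$ of $M$ of arbitrarily high degree such that $M'\cs Y_1\cs\cdots\cs Y_l$ is ordinary whenever $l\ge k$ and the $Y_i$ are ordinary closed $n$-manifolds.\qed
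\end{stm}

\begin{stm}{Theorem 2C.3}
Let $M$ and $Y$ be closed PL $n$-manifolds, $n\ge3$. If $Y$ is virtually ordinary and $M$ has a cover of degree greater than $1$, then $M\cs Y$ is virtually ordinary.
\end{stm}

\begin{proof}
A cover of degree $m$ of one summand induces a cover of the connected sum in which each of the other summands occurs $m$ times. We use this fact repeatedly.

Let $Y_0$ be an ordinary cover of $Y$. By Theorem 1.2(3) we have $H^1(Y_0)\ne0$. Hence $Y$ has covers of arbitrarily high degree, and $\pi_1(Y)$ has a finite quotient $\Phi$ of order at least $3$.

Using the given cover of $M$, we get a cover of $M\cs Y$ with at least two summands $Y$. Using a cover of one of these, we get a cover with at least three summands $Y$. Using the cover $Y_0$ of one of these three, we get a cover $M_1\cs Y_0$, where $M_1$ has at least two summands $Y$. The group $\pi_1(M_1)$ maps onto $\Phi*\Phi$, so it is large.

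Apply Theorem 2C.2 to $M_1$, and choose the cover $M'$ of degree $l\ge k$. The induced cover of $M_1\cs Y_0$ is a connected sum of $M'$ with $l$ copies of $Y_0$. So it is ordinary.
\end{proof}

\begin{stm}{Corollary 2C.4}
Let $M$ be a closed PL $n$-manifold, $n\ge3$. Then $M\cs\T^n$ is virtually ordinary if and only if $M\approx\Sb^n$ or $M$ has a cover of degree greater than $1$. For $n=3$ this condition always holds.
\end{stm}

\begin{proof}
Sufficiency follows from Theorem 2C.3. Suppose that $M$ has no cover of degree greater than $1$. Then $H_1(M)=0$, and every cover of $M\cs\T^n$ is induced by a cover of $\T^n$. So it has the form $X=\T^n\cs mM$, and $\rank H^1(X)=n$. If $X$ is ordinary, then $X\approx\T^n$ by Theorem 1.2(3). Comparing fundamental groups and homology groups, we see that $M$ is a homotopy sphere. By the theorems of Smale, Freedman and Perelman, $M\approx\Sb^n$.

The last assertion follows from the Poincar\'e conjecture and the residual finiteness of $3$-manifold groups, see \cite{A-F-W}.
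\end{proof}

\sect{2D}{On recognizing ordinary manifolds}

The connected graphs without endpoints whose first Betti number is at most $b$ fall into finitely many topological types, and these types can be listed effectively. So parts (1) and (2) of Theorem 1.2 have the following consequence.

\begin{stm}{Lemma 2D.1}
From $n$ and $b$ one can compute a finite list of subcomplexes of products of $n$ graphs which contains, up to homeomorphism, every ordinary closed $n$-manifold $X$ with $\rank H^1(X)=b$.\qed
\end{stm}

\begin{rem}{Note}
By this lemma and the uniqueness of prime decompositions, for each $k$ there are only finitely many homology $3$-spheres $M$ such that $M\cs k\T^3$ is ordinary. So the number of tori in Theorem 1.3 must depend on $M$.
\end{rem}

In the next theorem manifolds are given by triangulations.

\begin{stm}{Theorem 2D.2}
There is an algorithm deciding whether a closed orientable $3$-manifold is ordinary. For each $n\ge4$, no algorithm decides whether a closed PL $n$-manifold is ordinary.
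\end{stm}

\begin{proof}
Given a closed orientable $3$-manifold $M$, compute the list of Lemma 2D.1 for $b=\rank H^1(M)$. Keep those members which are closed orientable $3$-manifolds, and compare them with $M$. This is possible because the homeomorphism problem for such manifolds is decidable \cite{GKu}.

Let $n\ge5$. As in the proof of Corollary 2C.4, a homology $n$-sphere $M$ is homeomorphic to $\Sb^n$ if and only if $M\cs\T^n$ is ordinary. Homology is computable, so an algorithm for our problem would recognize $\Sb^n$. This contradicts Novikov's theorem \cite{V-K-F}.

Let $n=4$. We use Markov's theorem in the following form, see \cite[Section 3]{G}. There are a closed PL $4$-manifold $M_0$ and an effectively given sequence of closed PL $4$-manifolds $M_1,M_2,\dots$ such that $M_i\approx M_0$ if and only if $\pi_1(M_i)=1$, and no algorithm decides for which $i$ this happens.

By Theorem 2A.4 we can fix $k$ such that $M_0\cs k\T^4$ is ordinary. By Lemma 2D.1, the ordinary closed $4$-manifolds with $\rank H^1=4k$ have only finitely many fundamental groups. Fix finite presentations of mutually non-isomorphic representatives $\Gamma_0,\dots,\Gamma_r$, where $\Gamma_0=\pi_1(k\T^4)$. These finite data do not depend on $i$.

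Suppose that ordinary $4$-manifolds can be recognized. If $H^1(M_i)\ne0$, or if $M_i\cs k\T^4$ is not ordinary, then $\pi_1(M_i)\ne1$. Otherwise $\pi_1(M_i)*\Gamma_0$ is isomorphic to exactly one $\Gamma_j$, and we can find $j$ by enumerating Tietze transformations. By Grushko's theorem, $\pi_1(M_i)=1$ if and only if $j=0$. This contradicts Markov's theorem.
\end{proof}

\section{Problems}

\begin{stm}{Problem 2A.1}
Which closed topological $4$-manifolds $M$ have the property that $M\cs k\T^4$ is ordinary for some $k$? By Theorems {\rm1.2} and {\rm2A.4}, it is equivalent to ask when some $M\cs l\T^4$ is triangulable.
\end{stm}

\begin{stm}{Problem 2A.2}
Find the least $k$ for which $M\cs k\T^3$ is ordinary, where $M$ is a lens space or the Poincar\'e sphere.
\end{stm}

The main question left open by section 2C is whether the tori in Theorem 1.6 can be dropped for hyperbolic manifolds.

\begin{stm}{Problem 2C.1}
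Is every closed hyperbolic $3$-manifold virtually ordinary?
\end{stm}

\end{document}
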